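\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ram}{\mathrm{Ram}}

\begin{document}
\title[Modular Galois groups via Hamiltonian vector fields]
{Modular Galois groups of symplectic resolutions via Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
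Let $\pi:X\to Y$ be a birational contraction of a projective irreducible
holomorphic symplectic manifold onto a normal projective variety.
Markman proved that the induced map $f:\Def(X)\to\Def(Y)$ of Kuranishi
spaces is a Galois cover, and that its group is a product of Weyl groups of
folded Dynkin diagrams. We give a short proof. A first order computation
with Hamiltonian vector fields shows that $f$ is ramified at a point exactly
when the corresponding deformation of $\pi$ contracts a divisor. Two
dimension counts then show that the exceptional divisors of $\pi$ are
simple roots for the Galois group. The proof uses neither flops nor Poisson
deformation spaces, and it treats all Dynkin types and foldings at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective {\em irreducible holomorphic symplectic manifold} of
dimension $2n$. Thus $X$ is simply connected and $H^{2,0}(X)=\CC\sigma$,
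with $\sigma$ a symplectic form. The lattice $H^2(X,\ZZ)$ carries the
Beauville--Bogomolov pairing $(\cdot,\cdot)$, of signature $(3,b_2(X)-3)$
\cite{Be}. Let $\pi:X\to Y$ be a birational morphism onto a normal
projective variety. We write $\psi:\X\to\Def(X)$ and
$\bar\psi:\Y\to\Def(Y)$ for the two Kuranishi families, $X_t$ and $Y_s$ for
their fibers, and $0$ and $\bar 0$ for the base points. By
\cite[Proposition 11.4]{KM}, $\pi$ extends to a commutative diagram
\[
\begin{CD}
\X @>{\nu}>> \Y\\
@V{\psi}VV @VV{\bar\psi}V\\
\Def(X) @>{f}>> \Def(Y).
\end{CD}
\]
Let $\nu_t:X_t\to Y_{f(t)}$ be the restriction of $\nu$. Two results of
Namikawa are needed in order to state the main theorem, and we take them as
our starting point, as do the earlier proofs.

\begin{thm}[{\cite[Theorem 2.2 and its proof]{N1}}]\label{thm-namikawa}
The germs $\Def(X)$ and $\Def(Y)$ are smooth and have equal dimensions. For
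suitable representatives, $f$ is finite and surjective. The morphism
$\nu_t$ is an isomorphism for very general $t$.
\end{thm}

Let $\Sigma$ be the singular locus of $Y$. Let $\Sigma_0\subset\Sigma$ be
the {\em dissident locus}, where $Y$ is not locally the product of an $ADE$
surface singularity with a manifold. Denote by $\B$ the set of connected
components of $\Sigma\setminus\Sigma_0$.

\begin{prop}[{\cite[(1.5), (1.6), (1.8)]{N1}; see also the beginning of
\cite[\S1]{N2}}]\label{prop-local}
The locus $\Sigma_0$ has codimension at least $4$ in $Y$, and the image of
every $\pi$-exceptional prime divisor has codimension $2$. Over a
neighborhood of a point of $B\in\B$, the morphism $\pi$ is isomorphic to
$\widetilde S\times\Delta\to S\times\Delta$, where $\Delta$ is a polydisc of
dimension $2n-2$ and $\widetilde S\to S$ is the minimal resolution of an
$ADE$ surface singularity.
\end{prop}

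The dual graph of the fiber of $\pi$ over $b\in B$ is therefore a Dynkin
diagram, on which $\pi_1(B,b)$ acts. Folding the diagram by this action
yields a root system, whose Weyl group we denote by $W_B$ (see section
\ref{sec-folding}). Let $E_i$, $i\in I$, be the $\pi$-exceptional prime
divisors and $e_i\in H^2(X,\ZZ)$ their classes. Given
$\delta\in H^2(X,\RR)$ with $(\delta,\delta)\neq0$, set
\[
R_\delta(x):=x-\frac{2(x,\delta)}{(\delta,\delta)}\,\delta .
\]
We give a new proof of the following theorem.

\begin{thm}[{Markman \cite[Lemma 1.2 and Theorem 1.4]{M1}}]\label{thm-main}
\leavevmode
\begin{enumerate}
\item\label{item-galois}
For suitable representatives, $f:\Def(X)\to\Def(Y)$ is a branched Galois
cover. Its group $G$ acts on $H^*(X,\ZZ)$ by monodromy operators which
preserve the Hodge structure, and the action on $H^2(X,\ZZ)$ is faithful.
\item\label{item-weyl}
As a group of isometries of $H^2(X,\ZZ)$, $G$ is generated by the
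reflections $R_{e_i}$, $i\in I$. It acts trivially on $H^{2,0}(X)$ and
faithfully on $H^{1,1}(X,\RR)$, and
\[
G\ \cong\ \prod_{B\in\B}W_B .
\]
\end{enumerate}
\end{thm}

The case of $K3$ surfaces is due to Burns and Wahl \cite{BW}. Markman
constructs each $R_{e_i}$ by flopping a one-parameter deformation of an open
subset of $X$. He identifies the flopped family by means of formal
deformation theory and an existence theorem for analytic modifications. The
folded diagrams of type $A_{2k}$ require a separate construction, with three
successive flops. Namikawa \cite[(1.3)]{N2} gave a second proof, which
compares the Poisson deformations of $X$ and $Y$ with those of transversal
slices. It relies on the description of the latter by Slodowy slices, on the
Weyl group equivariance of their period maps, and on a computation of the
tangent space of the Poisson deformation functor. Lehn, Mongardi and
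Pacienza \cite{LMP} combine these two approaches in order to treat $X$ with
terminal singularities.

We determine instead the ramification locus of $f$.

\begin{thm}\label{thm-ramification}
For $t$ near $0$, the differential $df_t$ is invertible if and only if
$\nu_t$ contracts no divisor.
\end{thm}

The main point is the following. If $\nu_t$ contracts a divisor $E$ with
local equations $u_a$, then the meromorphic Hamiltonian vector fields of the
functions $\log u_a$ define a non-trivial first order deformation of $X_t$.
These vector fields take functions on $Y_{f(t)}$ to {\em holomorphic}
functions on $X_t$, and so they trivialize the induced deformation of
$Y_{f(t)}$.

Theorem \ref{thm-main} is then a statement about mirrors of reflections. A
divisor contracted along a mirror of $G$ specializes to an effective
combination of the $E_i$. Conversely, the rational curves ruling $E_i$
deform along the hyperplane $e_i^\perp$, which is therefore a mirror. Hence
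the $e_i$ are simple roots for $G$.

Several ingredients are borrowed. The use of the Local Torelli Theorem in
part (\ref{item-galois}), and of the Chevalley--Shephard--Todd Theorem, is
taken from \cite{M1}. So is the idea of integrating along the fibers of
$E_i$. The dimension count for rational curves goes back to Ran \cite{Ran};
see \cite{AV,CMP} for its use on symplectic manifolds, and \cite{M2} for
deformations of prime exceptional divisors. Deformations obtained by
contracting a Poisson tensor with a $(1,1)$-class are well known (see
\cite{Hi}). That $df_0$ annihilates the directions of the $e_i$ can be read
off from \cite{M1} or \cite{N2}, and for surfaces from \cite{BW}. What is new
here, to our knowledge, is the direct proof of this vanishing at every point
of $\Def(X)$, and its use to compute $G$.

Part (\ref{item-galois}) of Theorem \ref{thm-main} is proven in section
\ref{sec-galois}. In section \ref{sec-folding} we identify the group
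generated by the $R_{e_i}$ with $\prod W_B$. Section \ref{sec-group}
contains the proofs of Theorem \ref{thm-ramification} and of part
(\ref{item-weyl}). Two examples are worked out in section
\ref{sec-examples}. No result of \cite{M1}, \cite{M2} or \cite{LMP} is used,
and neither is any theorem of \cite{N2}.

\section{The Galois property via periods}\label{sec-galois}

\subsection{Representatives of the Kuranishi spaces}\label{sec-setup}
We take $\Def(X)$ and $\Def(Y)$ connected, with $f$ finite and
$f^{-1}(\bar0)=\{0\}$, and small enough for the following to hold.

(a) Each $X_t$ is an irreducible holomorphic symplectic manifold, with
symplectic form $\sigma_t$, and parallel transport identifies
$H^*(X_t,\ZZ)$ with $H^*(X,\ZZ)$. By the Local Torelli Theorem
\cite[Th\'eor\`eme 5]{Be}, the map $t\mapsto[\sigma_t]$ identifies $\Def(X)$
with an open subset of the quadric
\[
Q:=\{[x]\in\PP H^2(X,\CC)\ :\ (x,x)=0\},
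\]
and the Kodaira--Spencer map identifies $T_t\Def(X)$ with $H^1(X_t,TX_t)$.

(b) Each $Y_s$ is normal and connected, these being open conditions in a
proper flat family. Each $\nu_t$ is bimeromorphic. Indeed, $\X\to f^*\Y$ is
an isomorphism over a neighborhood of a general point of $Y$, and we may
assume that this neighborhood meets every fiber.

(c) A fixed ample class on $Y$ extends to a class in $H^2(\Y,\ZZ)$. We
denote its pullback to $X$ by $h$. Note that $h\neq 0$.

(d) The Kodaira--Spencer map
\[
\kappa_s:T_s\Def(Y)\to\Ext^1(\Omega^1_{Y_s},\OO_{Y_s})
\]
is surjective for every $s$. This is the openness of versality: the
Kuranishi family of a compact complex space is versal at all points near the
base point \cite{Gr,Bi}.

\smallskip
Let $\E\subset\X$ be the closed analytic set of points which are not
isolated in their fiber of $\nu$, and set $\E_t:=\E\cap X_t$. By (b) and
Zariski's Main Theorem, $\nu_{t*}\OO_{X_t}=\OO_{Y_{f(t)}}$, and $\nu_t$ is an
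open embedding on the dense open set $X_t\setminus\E_t$. Let
$\Ram\subset\Def(X)$ be the locus where $df$ is not invertible. Set
\[
U:=\Def(Y)\setminus f(\Ram\cup\psi(\E)),\qquad V:=f^{-1}(U).
\]
By Theorem \ref{thm-namikawa}, $U$ and $V$ are complements of proper closed
analytic subsets, and so are connected and dense. The map $V\to U$ is an
unramified covering, and $\X\to f^*\Y$ is an isomorphism over $V$.

\subsection{Deck transformations}
We prove part (\ref{item-galois}) of Theorem \ref{thm-main}. Let $G$ be the
group of automorphisms $g$ of $\Def(X)$ with $f\circ g=f$. Every such $g$
fixes $0$.

Let $t,t'\in V$ satisfy $f(t)=f(t')$. Let $\phi$ be the local isomorphism
with $\phi(t)=t'$ and $f\circ\phi=f$. For $u$ near $t$, the isomorphisms
\[
\nu_{\phi(u)}^{-1}\circ\nu_u:X_u\to X_{\phi(u)}
\]
all induce the same isometry $\gamma$ of $H^2(X,\ZZ)$. It takes $[\sigma_u]$
to $[\sigma_{\phi(u)}]$, so $\phi$ is a restriction of the automorphism
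$\gamma$ of $Q$. Let $Z$ be the irreducible component of
$\Def(X)\times_{\Def(Y)}\Def(X)$ containing the graph of $\phi$. By the
identity principle, $Z$ lies in the graph of $\gamma$. Both projections
$Z\to\Def(X)$ are finite with an image containing an open set, so both are
surjective. Hence $\gamma$ maps $\Def(X)$ onto itself, and restricts to an
element of $G$ taking $t$ to $t'$.

Thus $G$ acts simply transitively on the fibers of $V\to U$. The induced map
$\Def(X)/G\to\Def(Y)$ is finite and bimeromorphic onto a manifold, and is
therefore an isomorphism.

Given $g\in G$ and $u\in V$, the isomorphism $\nu_{g(u)}^{-1}\circ\nu_u$
induces an automorphism $\rho(g)$ of $H^*(X,\ZZ)$. It is independent of $u$,
since $V$ is connected, and so $\rho$ is a homomorphism. The operator
$\rho(g)$ is the monodromy of $\Y$ along the image in $U$ of a path in $V$
from $g(u)$ to $u$. It maps the Hodge filtration of $X_u$ to that of
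$X_{g(u)}$. Letting $u$ tend to $0$, we see that it preserves the Hodge
structure of $X$. Finally, $\rho(g)$ acts on $\Def(X)\subset Q$ as $g$, so
the action on $H^2(X,\ZZ)$ is faithful. \hfill$\Box$

\smallskip
From now on we regard $G$ as a group of isometries of $H^2(X,\ZZ)$. The
isomorphisms $\nu_{g(u)}^{-1}\circ\nu_u$ commute with the maps to $\Y$, so
(c) yields
\begin{equation}\label{eq-h}
g(h)=h\quad\mbox{for all } g\in G .
\end{equation}

\section{Folded root systems and exceptional divisors}\label{sec-folding}

Fix $B\in\B$ and $b\in B$. The irreducible components of $\pi^{-1}(b)$ are
the $(-2)$-curves of $\widetilde S$. They are simple roots of an $ADE$ root
system in $H_2(\widetilde S,\RR)$, with respect to minus the intersection
pairing. Let $I_B$ be the set of their $\pi_1(B,b)$-orbits. For $i\in I_B$,
set
\[
Z_i:=\sum_{C\in i}C .
\]
The $Z_i$ form a basis of the invariant subspace
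$M_B\subset H_2(\widetilde S,\RR)$. The simple roots of the {\em folded root
system} are the orthogonal projections to $M_B$ of the original simple
roots, that is, the vectors $Z_i/|i|$. Its Weyl group $W_B\subset O(M_B)$ is
thus generated by the reflections in the $Z_i$, $i\in I_B$.

By Proposition \ref{prop-local}, the $\pi$-exceptional prime divisors are
the closures of the irreducible components of the sets $\pi^{-1}(B)$, and
these components correspond to the orbits. So we may write
$I=\coprod_BI_B$, with $E_i$ given in the local product by
$Z_i\times\Delta$. The curves in an orbit are homologous in $X$.

\begin{lem}\label{lem-pairing}
For each $B\in\B$ there is a constant $\mu_B>0$ such that
\[
(\alpha,e_i)=\mu_B\,(\alpha\cdot Z_i)\qquad
\mbox{for all } \alpha\in H^2(X,\CC) \mbox{ and } i\in I_B .
\]
\end{lem}

\begin{proof}
Since $e_i$ has type $(1,1)$, Beauville's formula for the pairing
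\cite[\S8]{Be} reduces to
\[
(\alpha,e_i)=c\int_{E_i}\alpha\wedge(\sigma\bar\sigma)^{n-1},
\]
with $c>0$ depending only on $(X,\sigma)$. Let $C$ be a component of
$\pi^{-1}(b)$. Every holomorphic $2$-form on
$C\times\Delta\cong\PP^1\times\Delta$ is pulled back from $\Delta$. The form
on $\Delta$ so obtained from $\sigma$ is the same for two components which
meet, and hence for all components. We get a $2$-form $\sigma_B$ on $B$. It
is non-degenerate, because the restriction of $\sigma$ to a smooth
hypersurface has rank $2n-2$. Integration along the fibers of
$E_i\cap\pi^{-1}(B)\to B$ yields
\[
(\alpha,e_i)=c\,(\alpha\cdot Z_i)\int_B(\sigma_B\bar\sigma_B)^{n-1}.
\]
The last integral is positive. It is finite, as we see by taking $\alpha$ to
be a K\"ahler class.
\end{proof}

Let $L\subset H^{1,1}(X,\RR)$ be the span of the $e_i$. Lemma
\ref{lem-pairing} shows that $(h,L)=0$. It also shows that
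\begin{equation}\label{eq-gram}
(e_i,e_j)=\mu_B\,(Z_i\cdot Z_j)\qquad\mbox{for } i,j\in I_B,
\end{equation}
and that $(e_i,e_j)=0$ when $i$ and $j$ belong to different sets $I_B$.
Consequently the $e_i$ are linearly independent and $L$ is negative
definite. The map $e_i\mapsto Z_i$ identifies $L$ with the orthogonal sum of
the $M_B$, up to a positive rescaling of the pairing on each summand. Such a
rescaling does not change reflections, so
\begin{equation}\label{eq-weyl}
W:=\langle R_{e_i}\ :\ i\in I\rangle\ \cong\ \prod_{B\in\B}W_B .
\end{equation}
The group $W$ acts trivially on $L^\perp\supset H^{2,0}(X)$ and faithfully
on $L$. It remains to prove that $G=W$.

\section{The Galois group}\label{sec-group}

\subsection{The differential $df_t$ via Hamiltonian vector fields}
We prove Theorem \ref{thm-ramification} after two elementary lemmas.

\begin{lem}\label{lem-KS}
The map $\kappa_s$ is injective for every $s\in\Def(Y)$.
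\end{lem}

\begin{proof}
Suppose not. As $\kappa_s$ is surjective, the Kuranishi space of $Y_s$
embeds in a vector space of dimension smaller than $\dim\Def(Y)$. Near $s$,
the family $\Y$ is pulled back from this Kuranishi space, by a map whose
differential has a kernel at every point. Hence $\kappa_{s'}$ has a kernel
for all $s'$ near $s$. But over the dense set $U$ the family $\Y$ is locally
isomorphic to $\X$, whose Kodaira--Spencer map is injective.
\end{proof}

\begin{lem}\label{lem-tangent}
Let $p:M\to N$ be a proper bimeromorphic morphism from a complex manifold
onto a normal space. Every holomorphic vector field $v$ on $M$ is tangent to
every prime divisor $E$ contracted by $p$.
\end{lem}

\begin{proof}
Since $p_*\OO_M=\OO_N$, the field $v$ acts as a derivation of $\OO_N$. Let
$\phi_\tau$ be its flow near a general point $x_0\in E$, and let $y$ be a
holomorphic function near $p(x_0)$. For $x$ near $x_0$ and small $\tau$,
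Taylor's formula gives
\[
y\bigl(p(\phi_\tau(x))\bigr)=\sum_{k\geq0}\frac{\tau^k}{k!}\,(v^ky)(p(x)).
\]
Applying this to the coordinates of a local embedding of $N$, we see that
$p(\phi_\tau(x))$ depends only on $p(x)$ and $\tau$. So the flow preserves
the set of points which are not isolated in their fiber. Near $x_0$ this set
is $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ramification}]
Set $s:=f(t)$. Given $\xi\in H^1(X_t,TX_t)=T_t\Def(X)$, let $X_\xi$ be the
corresponding deformation of $X_t$ over $\CC[\epsilon]/(\epsilon^2)$. Let
$Y_\xi$ be the deformation of $Y_s$ in the direction $df_t(\xi)$. The
morphism $\nu$ induces a homomorphism
\begin{equation}\label{eq-blow-down}
\OO_{Y_\xi}\longrightarrow\nu_{t*}\OO_{X_\xi}.
\end{equation}
It is an isomorphism, by a diagram chase, since
$\nu_{t*}\OO_{X_t}=\OO_{Y_s}$. By Lemma \ref{lem-KS}, $df_t(\xi)=0$ if and
only if $Y_\xi$ is trivial.

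If $\xi$ is represented by a \v{C}ech cocycle $(\theta_{ab})$ on an open
covering $\{U_a\}$, then a section of $\OO_{X_\xi}$ is a collection
$(y+\epsilon k_a)_a$, where $y$ is a holomorphic function and the $k_a$ are
holomorphic functions satisfying $k_a-k_b=\theta_{ab}(y)$.

\smallskip
\underline{Step 1:} Assume that $\nu_t$ contracts no divisor, and that
$df_t(\xi)=0$. Then $Y_\xi$ is trivial, so $X_\xi$ is trivial over
$X_t\setminus\E_t$. Hence $\theta_{ab}=\theta_a-\theta_b$, for holomorphic
vector fields $\theta_a$ on $U_a\setminus\E_t$. These extend to $U_a$, as
$\E_t$ has codimension at least $2$. Thus $\xi=0$.

\smallskip
\underline{Step 2:} Assume that $\nu_t$ contracts a prime divisor $E$, with
reduced equation $u_a$ on $U_a$. Let $\{\cdot,\cdot\}$ be the Poisson
bracket of $\sigma_t$, and define meromorphic vector fields
\[
\theta_a(y):=\frac{\{u_a,y\}}{u_a}.
\]
The differences $\theta_{ab}:=\theta_a-\theta_b=\{\log(u_a/u_b),\cdot\}$ are
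holomorphic. Up to a non-zero constant, their class $\xi$ corresponds to
$c_1(E)\in H^1(X_t,\Omega^1_{X_t})$ under the isomorphism
$TX_t\cong\Omega^1_{X_t}$ defined by $\sigma_t$. As $X_t$ is K\"ahler, we
have $\xi\neq0$.

Let $y$ be a holomorphic function on an open subset $N$ of $Y_s$, regarded
also as a function on $\nu_t^{-1}(N)$. Its Hamiltonian vector field
$\{\cdot,y\}$ is holomorphic on $\nu_t^{-1}(N)$, and so is tangent to $E$,
by Lemma \ref{lem-tangent}. This says that $u_a$ divides $\{u_a,y\}$, so
that $\theta_a(y)$ is holomorphic. Therefore
\[
y\ \longmapsto\ \bigl(y+\epsilon\,\theta_a(y)\bigr)_a
\]
is a well defined map $\OO_{Y_s}\to\nu_{t*}\OO_{X_\xi}$. It is a
homomorphism of $\CC$-algebras, because each $\theta_a$ is a derivation, and
it is the identity modulo $\epsilon$. In view of the isomorphism
(\ref{eq-blow-down}), it trivializes $Y_\xi$. Hence $df_t(\xi)=0$.
\end{proof}

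\subsection{An upper bound via limits of divisors}
Let $\delta\in L$ be non-zero. The condition $(\delta,\sigma_t)=0$ says that
$\delta$ has type $(1,1)$ on $X_t$. It defines a smooth hypersurface of
$\Def(X)$, since the pairing on $H^{1,1}(X_t)$ is non-degenerate. Denote by
$H_\delta$ the connected component of this hypersurface containing $0$.

\begin{lem}\label{lem-mirror}
If $g\in G\setminus\{1\}$ fixes $H_\delta$ pointwise, then $g=R_\delta$.
\end{lem}

\begin{proof}
The pairing on $\delta^\perp$ is non-degenerate of rank at least $3$. The
open subset $H_\delta$ of the quadric $Q\cap\PP(\delta^\perp_\CC)$ therefore
spans $\delta^\perp_\CC$. Being connected, it lies in the projectivization
of a single eigenspace of $g$. So $g$ acts on $\delta^\perp$ as a scalar.
The scalar is $1$, by (\ref{eq-h}), since $h\in\delta^\perp$. The only such
isometry other than the identity is $R_\delta$.
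\end{proof}

Call a class {\em positive} if it has the form $\sum a_ie_i$, with all
$a_i\geq0$ and some $a_i>0$.

\begin{lem}\label{lem-divisor}
Let $H\subset\Def(X)$ be a closed, connected, smooth hypersurface containing
$0$, and set $\X_H:=\psi^{-1}(H)$. Then $H\subset\Ram$ if and only if $\E$
contains a prime divisor of $\X_H$. In that case $H=H_\delta$ for a positive
class $\delta$.
\end{lem}

\begin{proof}
Every $\E_t$ has dimension at most $2n-1$. By Theorem
\ref{thm-ramification}, equality holds exactly when $t\in\Ram$. If
$H\subset\Ram$, then $\E\cap\X_H$ has dimension $\dim H+2n-1=\dim\X_H-1$, and
so contains a prime divisor of $\X_H$.

Conversely, let $\D\subset\E$ be a prime divisor of $\X_H$. It is proper
over $H$, with fibers of dimension at most $2n-1$, so it surjects onto $H$.
It therefore cuts on each $X_t$, $t\in H$, a non-zero effective divisor
supported in $\E_t$. Hence $H\subset\Ram$. The class $\delta$ of this divisor
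is the restriction of $c_1(\OO_{\X_H}(\D))$, and so is independent of $t$.
It has type $(1,1)$ for all $t\in H$, and taking $t=0$ shows that it is
positive. Thus $H=H_\delta$.
\end{proof}

\begin{prop}\label{prop-upper}
Every reflection $R_\delta\in G$, $\delta\in L$, is the reflection in a
positive class, and these reflections generate $G$.
\end{prop}

\begin{proof}
Let $g\in G$ have a fixed locus of codimension one at $0$, and let $H$ be
the connected component of this locus containing $0$. As $g$ has finite
order, $H$ is smooth and $dg_t\neq \mathrm{id}$ for $t\in H$. The equality
$f\circ g=f$ then implies that $H\subset\Ram$. By Lemmas \ref{lem-divisor}
and \ref{lem-mirror}, $g$ is the reflection in a positive class. This
applies, in particular, to any $R_\delta\in G$ with $\delta\in L$, since
$R_\delta$ fixes $H_\delta$.

A finite group, which acts faithfully on a germ of a complex manifold with
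smooth quotient, is generated by the elements whose fixed locus has
codimension one. This is the Chevalley--Shephard--Todd Theorem
\cite[Ch.~V, \S5, Th\'eor\`eme 4]{Bo}, combined with the linearization of the
action \cite{Ca}. It applies to $G$, since $\Def(X)/G=\Def(Y)$ is smooth.
\end{proof}

\subsection{Reflections via rational curves}
We use the following standard estimate. The Douady space of a complex
manifold, at a compact submanifold $C$ with normal bundle $N$, is locally
the zero set of a holomorphic map from a neighborhood of $0$ in $H^0(C,N)$
to $H^1(C,N)$ \cite{Nb}. Its dimension there is thus at least
$h^0(N)-h^1(N)$.

\begin{prop}\label{prop-lower}
The reflection $R_{e_i}$ belongs to $G$, for every $i\in I$.
\end{prop}

\begin{proof}
Set $H:=H_{e_i}$. Let $i\in I_B$, and let $C\cong\PP^1$ be a component of
$\pi^{-1}(b)$ in the orbit $i$. The canonical bundle of $\X$ is trivial on
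$C$, so $N_{C/\X}$ has degree $-2$ and $\chi(N_{C/\X})=\dim\X-3$. Hence $C$
belongs to a family of distinct smooth rational curves $C_\tau\subset\X$,
parametrized by an irreducible germ of dimension at least $\dim\X-3$.

For $C_\tau$ close to $C$, the compact connected set $\nu(C_\tau)$ lies in a
Stein neighborhood of $b$ in $\Y$, and so is a point. Thus
$C_\tau\subset\E_t$ for some $t$ near $0$. The form $\sigma_t$ vanishes on
$C_\tau$, and $Z_i$ is homologous to a positive multiple of $C_\tau$. Lemma
\ref{lem-pairing} gives $(\sigma_t,e_i)=0$. We conclude that
\[
C_\tau\subset\E\cap\X_H .
\]

The fiber $\nu^{-1}(b)=\pi^{-1}(b)$ is a curve, so the fibers of $\nu$ over
points near $b$ have dimension at most one. Each $C_\tau$ is therefore an
irreducible component of a fiber, and only finitely many $C_\tau$ pass
through any given point. The map from the total space of the family to
$\E\cap\X_H$ thus has finite fibers, and
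\[
\dim(\E\cap\X_H)\ \geq\ \dim\X-2\ =\ \dim\X_H-1 .
\]
Lemma \ref{lem-divisor} shows that $H\subset\Ram$.

Since $f$ is the quotient by $G$, every point of $H$ has a non-trivial
stabilizer. As $H$ is irreducible and $G$ is finite, some $g\neq1$ fixes all
of $H$. Then $g=R_{e_i}$, by Lemma \ref{lem-mirror}.
\end{proof}

\subsection{The simple roots of $G$}
We complete the proof of Theorem \ref{thm-main}. By Proposition
\ref{prop-upper}, $G$ acts trivially on $L^\perp$, and is a finite
reflection group of the Euclidean space $(L,-(\cdot,\cdot))$, with root
system
\[
\Phi:=\{\delta\in L\ :\ (\delta,\delta)=-1 \mbox{ and } R_\delta\in G\}.
\]
The unit vectors $e_i/\sqrt{-(e_i,e_i)}$ form a basis of $L$, and they belong
to $\Phi$, by Proposition \ref{prop-lower}. Every element of $\Phi$ is a
linear combination of them with coefficients all of one sign, by Proposition
\ref{prop-upper}. This is the definition of a simple system. A finite
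reflection group is generated by the reflections in a simple system
\cite[\S1.3 and Theorem 1.5]{Hu}. Hence $G=W$, and part (\ref{item-weyl})
follows from (\ref{eq-weyl}) and the sentence after it. \hfill$\Box$

\section{Examples}\label{sec-examples}

\begin{example}
Step 2 of the proof of Theorem \ref{thm-ramification} can be made explicit
for a node. The minimal resolution of $xy=w^2$ has a chart with coordinates
$(z,u)$, in which $x=u$, $w=zu$, $y=z^2u$, the symplectic form is
$dz\wedge du$, and the exceptional curve is $u=0$. Up to sign,
$\theta=u^{-1}\partial_z$. This field has a pole, but $\theta(x)=0$,
$\theta(w)=1$ and $\theta(y)=2z$ are holomorphic. The three lifted functions
satisfy
\[
x\,(y+2\epsilon z)-(w+\epsilon)^2=-\epsilon^2 .
\]
The right hand side vanishes to first order. We recognize the double cover
over which the smoothing of a node admits a simultaneous resolution.
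\end{example}

\begin{example}
Suppose that the fiber over $b\in B$ is a chain $C_1,\dots,C_{2k}$, which
$\pi_1(B,b)$ reverses. This is the case that needs a separate construction
in \cite{M1}, since the fiber of $E_k$ consists of two curves which meet.
Proposition \ref{prop-lower} uses only one of them, and so applies without
change. We have $Z_i=C_i+C_{2k+1-i}$ for $1\leq i\leq k$, with $Z_k^2=-2$,
and with $Z_i^2=-4$ and $Z_i\cdot Z_{i+1}=2$ for $i<k$. By (\ref{eq-gram}),
the classes $e_1,\dots,e_k$ are simple roots of type $B_k$, and $W_B$ has
order $2^kk!$.
\end{example}

\begin{thebibliography}{CMP}

\bibitem[AV]{AV} E. Amerik and M. Verbitsky,
{\em Rational curves on hyperk\"ahler manifolds}, arXiv:1401.0479.

\bibitem[Be]{Be} A. Beauville,
{\em Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est
nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Bi]{Bi} J. Bingener,
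{\em Offenheit der Versalit\"at in der analytischen Geometrie},
Math. Z. 173 (1980), 241--281.

\bibitem[Bo]{Bo} N. Bourbaki,
{\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[BW]{BW} D. Burns and J. Wahl,
{\em Local contributions to global deformations of surfaces},
Invent. Math. 26 (1974), 67--88.

\bibitem[Ca]{Ca} H. Cartan,
{\em Quotient d'un espace analytique par un groupe d'automorphismes}, in:
Algebraic geometry and topology, Princeton Univ. Press, 1957, 90--102.

\bibitem[CMP]{CMP} F. Charles, G. Mongardi and G. Pacienza,
{\em Families of rational curves on holomorphic symplectic varieties and
applications to zero-cycles}, arXiv:1907.10970.

\bibitem[Gr]{Gr} H. Grauert,
{\em Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume},
Invent. Math. 25 (1974), 107--142.

\bibitem[Hi]{Hi} N. Hitchin,
{\em Deformations of holomorphic Poisson manifolds}, arXiv:1105.4775.

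\bibitem[Hu]{Hu} J. E. Humphreys,
{\em Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori,
{\em Classification of three-dimensional flips},
J. Amer. Math. Soc. 5 (1992), 533--703.

\bibitem[LMP]{LMP} C. Lehn, G. Mongardi and G. Pacienza,
{\em The Morrison--Kawamata cone conjecture for singular symplectic
varieties}, arXiv:2207.14754.

\bibitem[M1]{M1} E. Markman,
{\em Modular Galois covers associated to symplectic resolutions of
singularities}, J. Reine Angew. Math. 644 (2010), 189--220;
arXiv:0807.3502.

\bibitem[M2]{M2} E. Markman,
{\em Prime exceptional divisors on holomorphic symplectic varieties and
monodromy reflections}, Kyoto J. Math. 53 (2013), 345--403.

\bibitem[Nb]{Nb} M. Namba,
{\em On maximal families of compact complex submanifolds of complex
manifolds}, T\^ohoku Math. J. 24 (1972), 581--609.

\bibitem[N1]{N1} Y. Namikawa,
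{\em Deformation theory of singular symplectic $n$-folds},
Math. Ann. 319 (2001), 597--623; arXiv:math/0010113.

\bibitem[N2]{N2} Y. Namikawa,
{\em Poisson deformations of affine symplectic varieties, II},
Kyoto J. Math. 50 (2010), 727--752; arXiv:0902.2832.

\bibitem[Ran]{Ran} Z. Ran,
{\em Hodge theory and deformations of maps},
Compositio Math. 97 (1995), 309--328.

\end{thebibliography}
\end{document}
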